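\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
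\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\rk}{rk}

\title{On the intermediate subnets of an arbitrary\\ conformal inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the intermediate subnets, or equivalently the simple intermediate vertex algebras, of every conformal inclusion $\fk\subset\g$. If $\g$ is simple, each of them is a simple current extension of the affine algebra generated by its weight one elements. This proves a conjecture of Kac, M\"oseneder Frajria, Papi and Xu. For semisimple $\g$ that statement can fail, and the intermediate algebras are the orbifolds of tensor products of such extensions. As an application we verify Xu's generalization of Wall's conjecture for all conformal inclusions of semisimple Lie algebras.
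\end{abstract}

\section{Introduction}

Let $\A\subset\B$ be an inclusion of conformal nets with finite index. The subnets between $\A$ and $\B$ form a lattice, which becomes a lattice of intermediate subfactors when the nets are evaluated on an interval. If $\A$ is the fixed point net of a finite group $\Gamma$, this is the lattice of subgroups of $\Gamma$ with the order reversed. Wall's conjecture, that $\Gamma$ has fewer than $|\Gamma|$ maximal subgroups, led Xu to the following statement (Conjecture 1.2 of \cite{X}).

\begin{conjecture}\label{wall}
For $\A\subset\B$ of finite index, the number of minimal intermediate subnets and the number of maximal intermediate subnets are both smaller than the dimension of the commutant of $\A$ on the vacuum Hilbert space of $\B$.
\end{conjecture}

Wall's conjecture is now known to be false (cf.\ \cite{Lu}), so by the orbifold construction in \cite{X} the minimal half of Conjecture \ref{wall} cannot hold for all nets. The examples studied in \cite{X} are of another kind. They come from conformal inclusions $\fk\subset\g$, for which the affine vertex operator algebras (VOAs) $V(\fk)\subset V(\g)$ have the same conformal vector. Xu listed the intermediate subnets, and verified Conjecture \ref{wall}, for the four series
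\begin{gather*}
SU(n)_{n\pm2}\subset SU\big(\tfrac{n(n\pm1)}2\big)_1,\qquad SU(n)_n\subset Spin(n^2-1)_1,\\
SU(n)_m\times SU(m)_n\subset SU(mn)_1 .
\end{gather*}
In these examples every proper intermediate subnet is a simple current extension. Kac, M\"oseneder Frajria, Papi and Xu \cite{KMPX} proved the same for every maximal conformal subalgebra of a classical simple Lie algebra, and for the regular ones in exceptional Lie algebras. They left the non-regular exceptional cases open and proposed the following (Conjecture 1.1 of \cite{KMPX}).

\begin{conjecture}\label{kmpx}
Let $\fk$ be a maximal conformal subalgebra of a simple Lie algebra $\g$. A simple vertex algebra between $V(\fk)$ and $V(\g)$ is either $V(\g)$ or a simple current extension of $V(\fk)$.
\end{conjecture}

In \cite{KMPX} this is worded for any conformal embedding. Without maximality the conclusion has to be adjusted, because intermediate Lie algebras also generate intermediate vertex algebras.

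In this paper we remove all restrictions on the inclusion. Th.~\ref{main} treats a simple $\g$ of any type and any reductive conformal subalgebra $\fk$, maximal or not. It says that every simple intermediate vertex algebra $W$ is a simple current extension of $V(W_1)$, where $W_1$ is the weight one space of $W$. It also lists these algebras: they correspond to an intermediate Lie group together with a subgroup of its fundamental group, subject to one explicit condition. Conjecture \ref{kmpx} is a special case (Cor.~\ref{maximal}). For semisimple $\g$ the simple current statement is false, already in $E_8\oplus E_8$ (Example \ref{counter}). Th.~\ref{semisimple} gives the correct answer in that case. Finally, Th.~\ref{wallthm} proves both halves of Conjecture \ref{wall} for all conformal inclusions of semisimple Lie algebras. These include inclusions whose branching rules have multiplicities, and the bound is attained.

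The key step is Prop.~\ref{key}. Since the Sugawara eigenvalue is a strictly convex function of the weight, each multiplicity space of $V(\fk)$ in $V(\g)$ is the space of ground states of an operator $L_0-y_0$, with $y$ in a Cartan subalgebra. Such spaces can be read off from the affine Dynkin diagram of $\g$, and it turns out that a multiplicity space is always a line or the standard representation of some $\mathfrak{sl}_m\subset\fk^\perp$. The proof of Th.~\ref{main} therefore needs neither the classification of conformal inclusions nor their known branching rules \cite{KS,CKMP}.

Several ideas are borrowed. Recognizing highest weight vectors by equality in a Casimir inequality goes back to Kostant \cite{Ko}; see \cite{Pa,CKMP} for spin modules. In \cite{KMPX} a singular vector of $W$ is tested by pairing it with its conjugate to produce an element of $W_1$, and we use the same test. The passage to semisimple $\g$ rests on a theorem of Davydov, Nikshych and Ostrik \cite{DNO}. The maximal half of Th.~\ref{wallthm} is a formal consequence of a commutativity property proved by Bischoff \cite{Bi}.

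Background is collected in \S2. The classification occupies \S3, and Conjecture \ref{wall} is treated in \S4.

\section{Preliminaries}

\subsection{Affine vertex operator algebras}

Let $G$ be a compact simply connected Lie group and $\g$ its complexified Lie algebra. Let $a\mapsto a^*$ be the conjugate linear map of $\g$ which is $-1$ on the Lie algebra of $G$. Fix a positive integer level for each simple ideal of $\g$, and let $V=V(\g)=\bigoplus_{n\ge0}V_n$ be the simple affine VOA, with vacuum $\Om$ and conformal vector $\omega$. We call the eigenvalue of $L_0$ the \emph{energy}. We identify $V_1$ with $\g$ and absorb the levels in the invariant form of $\g$, so that
\[
[a_m,c_n]=[a,c]_{m+n}+m\,\delta_{m+n,0}\,(a,c),\qquad a,c\in\g .
\]
Weights are identified with elements of a Cartan subalgebra by this form.

The VOA $V$ is unitary, with $a_n^\dagger=(a^*)_{-n}$. Its inner product is $b(\Theta u,v)$, where $b$ is the invariant bilinear form and $\Theta$ is a conjugate linear automorphism of order two (cf.\ \cite{CKLW}). On $V_1$ we have $b=-(\ ,\ )$. A vertex subalgebra $W\ni\omega$ is \emph{unitary} if $\Theta W=W$. Its orthogonal complement $W^\perp$ with respect to $b$ is a $W$-module, and $W\cap W^\perp$ is the largest proper ideal of $W$. Hence $W$ is simple if and only if $b$ is nondegenerate on $W$. In particular unitary subalgebras are simple.

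For $L_{-1}$-stable subspaces $X,Y\subset V$, let $X\cdot Y$ be the span of all $x_{(n)}y$ with $x\in X$, $y\in Y$. This product is commutative and associative, and $X\cdot Y\neq0$ if $X,Y\ne0$ (Lemma 3.1 of \cite{KMPX}).

\subsection{Conformal inclusions}

Let $\fk\subset\g$ be a $*$-stable subalgebra. It is reductive, and it generates a unitary subalgebra $U=V(\fk)$, the tensor product of a Heisenberg VOA and simple affine VOAs of positive integer levels $k_j$. Let $D\in\End(\g)$ be $k_j/(k_j+h_j^\vee)$ on the $j$-th simple ideal of $\fk$, the identity on the center of $\fk$, and zero on $\fk^\perp$. For an orthonormal basis $\{u^i\}$ of $\g$, the Sugawara vector of $\fk$ is
\[
\omega_\fk=\tfrac12\sum_i (Du^i)_{-1}u^i_{-1}\Om .
\]
We call $\fk$ \emph{conformal} if $\omega_\fk=\omega$, and we assume this from now on. (The reductive conformal subalgebras of \cite{KMPX} are conjugate to $*$-stable ones.) An \emph{intermediate algebra} is a simple vertex subalgebra $W$ with $U\subset W\subset V$.

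Fix $*$-stable Cartan subalgebras $\ft\subset\fk$ and $\fh\subset\g$ with $\ft\subset\fh$, and let $\ft_\R,\fh_\R$ be their self-adjoint parts. Choose positive roots for $\fk$, with half sum $\rho$, and put
\[
q(\nu)=\tfrac12\big(\nu,D(\nu+2\rho)\big),\qquad \nu\in\ft_\R .
\]
A $\ft$-weight vector is \emph{singular} if it is killed by the positive modes of $\fk$ and by the zero modes of the positive root vectors of $\fk$. Let $M_\la\subset V$ be the space of singular vectors of weight $\la$. Then $V=\bigoplus_\la M_\la\otimes L(\la)$, where $L(\la)$ is the irreducible $U$-module with highest weight $\la$.

\begin{lemma}\label{sug}
Let $v\neq0$ be a vector of energy $n$ and $\ft$-weight $\nu$ in an irreducible $V$-module. Then $n\ge q(\nu)$, with equality if and only if $v$ is singular.
\end{lemma}
\begin{proof}
The module is unitary. The Sugawara formula for $\fk$ gives $L_0v=q(\nu)v+\sum_x c_x\,x^\dagger xv$ with all $c_x>0$. Here $x$ runs over a basis of the span of the modes in the definition of a singular vector.
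\end{proof}

The next lemma is essentially well known. Note that (1) makes $\fk$ the complexified Lie algebra of a closed connected subgroup $K\subset G$.

\begin{lemma}\label{basic}
(1) The centralizer of $\fk$ in $\g$ is the center of $\fk$.

(2) If $\fk\subset\fl\subset\g$ and $\fl$ is a $*$-stable subalgebra, then $\omega_\fl=\omega$.

(3) If $\g_i$ are the simple ideals of $\g$, then $\fk=\bigoplus_i(\fk\cap\g_i)$, and $\fk\cap\g_i$ is conformal in $\g_i$.

(4) If $\g$ is simple and $\fk\ne\g$, then the level of $\g$ is one.

(5) If $\g$ is simple, then every subalgebra $\fl\supset\fk$ on which $(\ ,\ )$ is nondegenerate is $*$-stable.
\end{lemma}
\begin{proof}
Ad (1): An element of $\fk^\perp$ commuting with $\fk$ is singular of weight $0$. It has energy $1\ne q(0)$, so it vanishes.

Ad (2): The coset Virasoro vectors $\omega-\omega_\fl$ and $\omega_\fl-\omega_\fk$ have nonnegative central charges with sum zero. By unitarity both vanish.

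Ad (3): For $i\neq j$, the component of $\omega_\fk$ in $\g_i\otimes\g_j\subset V_2$ is the corresponding block of $D$, while that of $\omega$ is zero. So $D$ is block diagonal and its image $\fk$ splits. Now compare the diagonal components.

Ad (4): A highest weight vector $v\in\fk^\perp$ for $\fk$ is singular, so its weight $\mu$ has $q(\mu)=1$. Then $q(2\mu)=2+(\mu,D\mu)>2$, and $v_{-1}v=0$ by Lemma \ref{sug}. At level at least two, $V$ agrees with the universal affine VOA in energies $\le2$, so this is impossible.

Ad (5): The form is a multiple of a trace form of $\fl$, so $\fl$ is reductive. By (1) its center is its centralizer in $\g$ and consists of semisimple elements. Thus $\fl$ is the Lie algebra of a connected reductive algebraic subgroup $F\subset G_\C$ containing $K$. Choose maximal compact subgroups $F_c\subset F$ and $G'\subset G_\C$ with $K\subset F_c\subset G'$. We have $G'=e^xGe^{-x}$ for a unique $x=x^*\in\g$. Since $K\subset G\cap G'$, uniqueness shows that $K$ fixes $x$, so $x\in\fk$ by (1). Then $e^{-x}F_ce^x$ is a compact form of $F$ contained in $G$.
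\end{proof}

\subsection{Extensions and \'etale algebras}\label{etale}

This subsection is not needed for Th.~\ref{main}. Let $R$ be a tensor product of affine VOAs of positive integer levels and lattice VOAs. Then $\Rep R$ is a modular tensor category with positive dimensions (cf.\ \cite{Hu}). We use the following facts.

\begin{itemize}
\item[(E1)] A simple conformal extension $B\supset R$ with $B_0=\C\Om$ is a connected \'etale algebra in $\Rep R$. Its modules form the category of local modules of this algebra, with twist $e^{2\pi iL_0}$ and positive dimensions \cite{KO,HKL,CKM}. An irreducible $R$-module $X$ occurs in $B$ at most $\dim X$ times. In particular a simple current occurs at most once.
\item[(E2)] Let $B$ be a connected \'etale algebra in $\mathcal C'\boxtimes\mathcal C''$, with parts $B'$ and $B''$ in the two factors. Then $B=\bigoplus_X X^*\boxtimes\phi(X)$ as a $B'\boxtimes B''$-module. Here $X$ runs over the simple objects of a fusion subcategory of the local $B'$-modules, and $\phi$ is a braid reversing equivalence onto a fusion subcategory of the local $B''$-modules (Th.~3.6 of \cite{DNO}).
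\item[(E3)] A ribbon fusion category with trivial twist and positive dimensions is symmetric, and is $\Rep\Gamma$ for a finite group $\Gamma$ \cite{De}. Its connected \'etale algebras are the function algebras $\Fun(\Gamma/H)$ \cite{KO}. The subalgebras of $\Fun(\Gamma/H)$ correspond to the subgroups containing $H$.
\end{itemize}

\subsection{Subnets from conformal inclusions}\label{nets}

By \cite{CKLW}, $V$ is strongly local and generates the loop group net $\B$ of $G$. Moreover the unitary subalgebras of $V$ correspond bijectively to the covariant subnets of $\B$, and the correspondence preserves inclusions. Let $\A$ be the subnet given by $U$. We shall see that every intermediate algebra is unitary, so \emph{the lattice of intermediate algebras is the lattice of subnets between $\A$ and $\B$}. We therefore work with VOAs. If $\fk$ is semisimple, the commutant in Conjecture \ref{wall} is the finite dimensional algebra
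\[
\E=\End_U(V)=\bigoplus_\la\End(M_\la).
\]

\section{Intermediate subnets associated with conformal inclusions}

Until \S\ref{ss} we assume that $\g$ is simple and of level one. By Lemma \ref{basic}(4), other levels admit no proper conformal subalgebra.

\subsection{Extremal vectors and simple currents}

Let $Q^\vee\subset\fh_\R$ be the coroot lattice of $\g$. Its vectors of square length $2$ are the long roots. The affine Weyl group, generated by the Weyl group and the translations by $Q^\vee$, acts on $\fh_\R$. Each element $w$ lifts to the loop group, and so gives a unitary $\tilde w$ on every irreducible $V$-module (cf.\ \cite{PS,Kac}). This unitary permutes the root spaces of $\hat\g$. It sends a vector of $\fh$-weight $\nu$ and energy $n$ to one of weight $w\nu$, preserving $n-\frac12|\nu|^2$.

For the translation by $\beta\in Q^\vee$ we use the loop $z^{\beta}$ and call the lift $\tau_\beta$. Thus
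\begin{equation}\label{flow}
\tau_\beta^{-1}a_n\tau_\beta=a_{n+(\gamma,\beta)}\quad(a\in\g_\gamma),\qquad
\tau_\beta^{-1}h_n\tau_\beta=h_n+\delta_{n,0}(\beta,h)\quad(h\in\fh).
\end{equation}
The \emph{extremal vector} $e^\beta=\tau_\beta\Om$ has weight $\beta$ and energy $\frac12|\beta|^2$.

Let $Q^\vee_\fk\subset Q^\vee\cap\ft$ be the coroot lattice of $\fk$. The group
\[
\pi_1(\fk)=(Q^\vee\cap\ft)/Q^\vee_\fk
\]
is the fundamental group of $K$. For $\beta\in Q^\vee\cap\ft$ put $U_\beta=\tau_\beta U$.

\begin{lemma}\label{currents}
(1) $U_\beta$ is an irreducible $U$-submodule of $V$ and a simple current. No other submodule of $V$ is isomorphic to it.

(2) $U_\beta=U_\gamma$ if and only if $\beta-\gamma\in Q^\vee_\fk$. The lowest energy of $U_\beta$ is the minimum of $\frac12|\beta'|^2$ over $\beta'\in\beta+Q^\vee_\fk$.

(3) $U_\beta\cdot U_\gamma=U_{\beta+\gamma}$ and $\Theta U_\beta=U_{-\beta}$.
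\end{lemma}
\begin{proof}
Ad (1): By \eqref{flow}, $\tau_\beta$ normalizes $\hat\fk$, and $U_\beta$ is the spectral flow of the vacuum module of $U$ by the coweight $\beta$. By \cite{Li} such modules are simple currents, and their fusion is given by addition of coweights. The subspace of $V$ of $\ft$-weight $\beta$ and energy $\frac12|\beta|^2$ is $\tau_\beta V_0=\C e^\beta$. So any copy of $U_\beta$ contains $e^\beta$ and equals $U_\beta$.

Ad (2): For $\delta\in Q^\vee_\fk$, the loop $z^\delta$ lifts to the simply connected cover of the commutator subgroup of $K$, so $\tau_\delta U=U$. Hence $U_\beta$ depends only on the class of $\beta$. Choose $\beta$ shortest in its class. Then $|(\alpha,\beta)|\le1$ for every root $\alpha$ of $\fk$, and by \eqref{flow} all positive modes of $\fk$ kill $e^\beta$. Thus $e^\beta$ has the lowest energy in $U_\beta$. In particular $U_\beta=U$ only for the trivial class, and the general case follows by translation.

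Ad (3): The product is nonzero. By the fusion rule it is a sum of copies of $U_{\beta+\gamma}$, so (1) applies. Finally $\Theta$ reverses weights and preserves energy, so $\Theta e^\beta\in\C e^{-\beta}$.
\end{proof}

By Lemma \ref{basic}(2), all this applies to any $*$-stable subalgebra $\fl\supset\fk$ in place of $\fk$.

\begin{definition}
For a subgroup $Z\subset\pi_1(\fl)$ put $V(\fl,Z)=\bigoplus_{[\beta]\in Z}\tau_\beta V(\fl)$. We call $Z$ \emph{admissible} if no nonzero element of $Z$ is represented by a long root of $\g$.
\end{definition}

By Lemma \ref{currents}, $V(\fl,Z)$ is a unitary subalgebra of $V$ and a simple current extension of $V(\fl)$. Its weight one space equals $\fl$ exactly when $Z$ is admissible.

\subsection{Singular vectors as ground states}

\begin{proposition}\label{key}
Suppose that $m=\dim M_\la\geq1$.

(1) $M_\la$ contains $e^\beta$ for some $\beta\in Q^\vee$.

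(2) If $\g$ is classical, then $m=1$.

(3) If $m>1$, then $\fk^\perp$ contains a subalgebra $\fs\cong\mathfrak{sl}_m$ whose zero modes preserve $M_\la$ and act on it by the standard representation.
\end{proposition}
\begin{proof}
For $y\in\fh_\R$ put $H_y=L_0-y_0+\frac12|y|^2$. On a vector of energy $n$ and $\fh$-weight $\nu$ its value is $(n-\frac12|\nu|^2)+\frac12|\nu-y|^2$. Hence on every irreducible $V$-module
\begin{equation}\label{cov}
\tilde wH_y\tilde w^{-1}=H_{wy}.
\end{equation}

Take $y=D(\la+\rho)\in\ft_\R$, the gradient of $q$ at $\la$, and let $E=q(\la)-(y,\la)+\frac12|y|^2$. On a vector of energy $n$ and $\ft$-weight $\nu$,
\begin{equation}\label{convex}
H_y-E=\big(n-q(\nu)\big)+\tfrac12\big(\nu-\la,D(\nu-\la)\big).
\end{equation}
Recall that $D$ is positive definite on $\ft_\R$. So Lemma \ref{sug} gives $H_y\ge E$ on every irreducible $V$-module, with equality exactly on the vectors of $\ft$-weight $\la$ and energy $q(\la)$. In $V$ these vectors form $M_\la$. Thus $M_\la$ is the lowest eigenspace of $H_y$ on $V$. Note also that $q(\la)\in\Z$.

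Choose positive roots for $\g$, with simple roots $\alpha_1,\dots,\alpha_r$ and highest root $\theta$. Write $y=wy'$ with $y'$ in the closed fundamental alcove. The numbers
\[
s_0=1-(\theta,y'),\qquad s_i=(\alpha_i,y')\quad(1\le i\le r)
\]
are nonnegative and not all zero. The Chevalley generator $f_i$ of $\hat\g$ raises $H_{y'}$ by $s_i$. So the lowest eigenspace of $H_{y'}$ on $V$ is generated from $\Om$ by the $f_i$ with $i\in J=\{i: s_i=0\}$, and $E=\frac12|y'|^2$.

Let $J_0$ be the connected component of the node $0$ in the subdiagram $J$ of the affine Dynkin diagram, with $J_0=\emptyset$ if $0\notin J$. Let $\g_{J_0}\subset\hat\g$ be the finite dimensional subalgebra with diagram $J_0$. The generators from the other components of $J$ commute with $\g_{J_0}$ and kill $\Om$. By \eqref{cov} we obtain
\begin{equation}\label{face}
M_\la=\tilde w\,\mathcal U(\g_{J_0})\,\Om ,
\end{equation}
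where $\mathcal U$ denotes the enveloping algebra. If $J_0=\emptyset$, this is a line. Otherwise $\g_{J_0}$ is simple, and $\mathcal U(\g_{J_0})\Om$ is its fundamental representation attached to the node $0$.

Ad (1): By \eqref{face}, $M_\la$ contains $\tilde w\Om$, a multiple of $e^{w(0)}$.

Ad (2): For classical $\g$ we can write $\theta=\epsilon_1+\epsilon_2$, where $\epsilon_1,\epsilon_2$ are weights of the defining representation or its dual. These representations are the lowest energy spaces of level one modules. The lowest energy $h$ is $\frac{r}{2(r+1)}$ in type $A_r$, $\frac12$ in types $B_r$ and $D_r$, and $\frac{2r+1}{4(r+2)}$ in type $C_r$. In each case $0<h\le\frac12$.

Suppose that $0\in J$. Then $(\epsilon_j,y')\ge\frac12$ for some $j$. On the lowest energy vector of weight $\epsilon_j$, the value of $H_{y'}$ is $h-(\epsilon_j,y')+\frac12|y'|^2\le E$. By \eqref{cov} and \eqref{convex}, that module contains a vector of energy $q(\la)\in\Z$. But its energies lie in $h+\Z$. Hence $J_0=\emptyset$ and $m=1$.

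Ad (3): Now $\g$ is exceptional and $J_0\neq\emptyset$. The simple Lie algebra $\fs=\tilde w\g_{J_0}\tilde w^{-1}$ acts faithfully on $M_\la$ and is generated by real root vectors $(e_\alpha)_n$ of $\hat\g$. Since $L_0$ and $\ft$ act on $M_\la$ by scalars, these have $n=0$ and $\alpha\perp\ft$. So $\fs$ consists of zero modes, and we regard it as a subalgebra of $\g$ commuting with $\ft$. It is orthogonal to the root spaces of $\fk$. It is also orthogonal to $\ft$, because $\fs=[\fs,\fs]$. Thus $\fs\subset\fk^\perp$, and
\[
|J_0|\le\rk\g-\rk\fk .
\]
A reductive Lie algebra of rank one has central charge less than $3$, so $\rk\fk\ge2$ when $\g$ is $E_6$ or $E_7$. Therefore
\[
|J_0|\le 1,\ 3,\ 4,\ 5,\ 7\qquad\text{for}\qquad \g=G_2,\ F_4,\ E_6,\ E_7,\ E_8
\]
respectively. In $G_2^{(1)}$ the first multiple edge is met at the third node counted from $0$, and in $F_4^{(1)}$ at the fourth. In $E_6^{(1)},E_7^{(1)},E_8^{(1)}$ the branch node is the third, fourth and sixth, and $J_0$ is too small to contain both of the nodes that follow it. So in every case $J_0$ is a diagram of type $A$ with $0$ as an end node, and (3) follows from \eqref{face}.
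\end{proof}

\begin{remark}
The proof shows that $M_\la$ is spanned by extremal vectors. This gives one branching rule for all conformal inclusions: $\dim M_\la$ is the number of $\beta\in Q^\vee$ whose orthogonal projection to $\ft$ is $\la$ and which satisfy $|\beta|^2=2q(\la)$.
\end{remark}

\subsection{The list of intermediate subnets for simple $\g$}

\begin{theorem}\label{main}
Let $\g$ be simple of level one, and let $\fk$ be any conformal subalgebra. Consider the pairs $(\fl,Z)$, where $\fl$ is a $*$-stable subalgebra with $\fk\subset\fl\subset\g$ and $Z$ is an admissible subgroup of $\pi_1(\fl)$. Then
\[
(\fl,Z)\longmapsto V(\fl,Z)
\]
is a bijection from these pairs onto the simple vertex algebras $W$ with $V(\fk)\subset W\subset V(\g)$. In particular every such $W$ is unitary and is a simple current extension of $V(W_1)$.
\end{theorem}
\begin{proof}
The map is injective, since $\fl$ is the weight one space of $V(\fl,Z)$, and $Z$ is then determined by Lemma \ref{currents}(2).

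Let $W$ be an intermediate algebra. The form $b$ is nondegenerate on $W$, hence on $W_1$. By Lemma \ref{basic}(5) and (2), $W_1$ is $*$-stable and conformal. Replacing $\fk$ by $W_1$, we may assume that $W_1=\fk$.

Let $a\in\fk^\perp$. Then $a\in W^\perp$, and $W^\perp$ is a $W$-module. By skew symmetry,
\[
a_0v=-\sum_{j\ge0}\frac{(-1)^j}{j!}\,L_{-1}^j\,v_{(j)}a\ \in W^\perp\qquad\text{for all }v\in W .
\]
As $W\cap W^\perp=0$, we conclude:
\begin{equation}\label{test}
\text{no nonzero $v\in W$ is an eigenvector of $a_0$ with nonzero eigenvalue.}
\end{equation}

Now $W$ is a direct sum of irreducible $U$-modules. Let $v\in W\cap M_\la$ generate one of them. If $\dim M_\la>1$, Prop.~\ref{key}(3) provides $a\in\fs\subset\fk^\perp$ with $a_0v=v$, contrary to \eqref{test}. So $M_\la$ is a line, and $v$ is a multiple of some $e^\beta$ by Prop.~\ref{key}(1). For $a\in\fh\cap\ft^\perp\subset\fk^\perp$ we have $a_0v=(a,\beta)v$. Hence \eqref{test} forces $\beta\in\ft$, and $v$ generates $U_\beta$.

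Thus $W$ is the sum of the $U_\beta$ over a subset $Z\subset\pi_1(\fk)$. By Lemma \ref{currents}(3), $Z$ is closed under addition. It is closed under negation because $b$ is nondegenerate on $W$ and pairs $U_\beta$ only with $U_{-\beta}$. It is admissible because $W_1=\fk$.
\end{proof}

\begin{corollary}\label{maximal}
Conjecture \ref{kmpx} is true. If $\fk$ is a maximal conformal subalgebra of a simple $\g$, the intermediate subnets other than $\B$ are the simple current extensions of $\A$ given by the admissible subgroups of $\pi_1(K)$.
\end{corollary}

We make this explicit in the cases left open in \cite{KMPX}. By \cite{SW,BB} there are thirteen non-regular maximal conformal subalgebras of exceptional Lie algebras. The second subscript below is the level. In seven cases $\pi_1(K)$ is nontrivial:
\[
\begin{array}{l|c|c|c}
\fk\subset\g&\pi_1(K)&\text{lowest energies of }U_\beta\ne U&\text{number of }W\neq U,V\\\hline
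A_{1,28}\subset G_2&\Z_2&7&1\\
A_{1,8}\,G_{2,1}\subset F_4&\Z_2&2&1\\
A_{2,9}\subset E_6&\Z_3&3&1\\
C_{4,1}\subset E_6&\Z_2&1&0\\
A_{2,21}\subset E_7&\Z_3&7&1\\
B_{2,12}\subset E_8&\Z_2&6&1\\
A_{1,16}\,A_{2,6}\subset E_8&\Z_6&2,\,4,\,6&3
\end{array}
\]
To see this, let $\tilde K$ be the simply connected cover of $K$, so that $\pi_1(K)$ is the kernel of $\tilde K\to G$. The center of $\tilde K$ maps into that of $G$, since otherwise $\fk$ would lie in a proper reductive subalgebra of full rank. In the table the two centers have coprime orders, except for $A_{2,9}\subset E_6$. There the $27$-dimensional module restricts to the module of highest weight $(2,2)$, on which the center acts trivially. So in all seven cases $\pi_1(K)$ is the whole center of $\tilde K$.

The other six inclusions are $G_{2,3}$ and $A_{2,2}G_{2,1}$ in $E_6$; $C_{3,1}G_{2,1}$, $A_{1,3}F_{4,1}$ and $A_{1,7}G_{2,2}$ in $E_7$; and $G_{2,1}F_{4,1}$ in $E_8$. For them no nontrivial central element of $\tilde K$ gives a simple current of integral energy. Hence $\pi_1(K)$ is trivial and there is no $W\ne U,V$.

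\subsection{The list of intermediate subnets for semisimple $\g$}\label{ss}

Let $\g=\bigoplus_i\g_i$ be semisimple, with arbitrary positive integer levels. By Lemma \ref{basic}(3) we have $V=\bigotimes_i V^{(i)}$ and $U=\bigotimes_i U^{(i)}$, where $V^{(i)}=V(\g_i)$, $U^{(i)}=V(\fk_i)$ and $\fk_i=\fk\cap\g_i$. The simple current statement of Th.~\ref{main} does not extend to this setting.

\begin{example}\label{counter}
The Lie algebra $E_8=\mathfrak{sl}_9\oplus\Lambda^3\C^9\oplus(\Lambda^3\C^9)^*$ is graded by $\Z_3$. The grading automorphism and the Chevalley involution generate a group $S_3$. Its fixed subalgebra is $\mathfrak{so}_9$ at level $2$, which has central charge $8$ and is conformal. The irreducible $\mathfrak{so}_9$-module $\Lambda^3\C^9$ occurs twice in $E_8$. So the corresponding $V(\mathfrak{so}_9)$-module $X$ occurs twice in $V(E_8)$, and by (E1) it is not a simple current. The group $S_3$ acts on its multiplicity space by the two dimensional irreducible representation. Let $W$ be the fixed point algebra of the diagonal action of $S_3$ on $V(E_8)\otimes V(E_8)$. Then $W_1=\mathfrak{so}_9\oplus\mathfrak{so}_9$, but $W$ contains $X\otimes X$. Hence $W$ is not a simple current extension of $V(W_1)$.
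\end{example}

Orbifolds like this one account for everything that is new. For a unitary subalgebra $T\supset U^{(i)}$ of $V^{(i)}$, let $\Aut(T/U^{(i)})$ be the compact group of unitary automorphisms of $T$ fixing $U^{(i)}$ pointwise.

\begin{theorem}\label{semisimple}
Let $\fk$ be any conformal subalgebra of a semisimple $\g$. The simple vertex algebras between $V(\fk)$ and $V(\g)$ are exactly the fixed point algebras
\[
W=\Big(\bigotimes_i T^{(i)}\Big)^{\Gamma}.
\]
Here $T^{(i)}$ is one of the algebras $V(\fl_i,Z_i)$ listed in Th.~\ref{main} for $\fk_i\subset\g_i$ (and $T^{(i)}=V^{(i)}$ if the level of $\g_i$ exceeds one), and $\Gamma$ is a closed subgroup of $\prod_i\Aut(T^{(i)}/U^{(i)})$. All of them are unitary. If $\fk$ is semisimple, $\Gamma$ can be taken finite.
\end{theorem}
\begin{proof}
The fixed point algebras in the statement are unitary, hence simple. Conversely, let $W$ be an intermediate algebra.

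\emph{Step 1.} Assume first that $W$ contains $\bigotimes_iR^{(i)}$, where $U^{(i)}\subset R^{(i)}\subset V^{(i)}$ and $R^{(i)}$ is as in \S\ref{etale}. If $\fk$ is semisimple we take $R^{(i)}=U^{(i)}$.

Put $B^{(i)}=W\cap V^{(i)}$. Apply (E2) to the $i$-th factor and the product of the others. It shows that the irreducible $B^{(i)}$-modules occurring in $W$ are precisely the simple objects of a fusion subcategory $\D_i\subset\Rep B^{(i)}$. These modules have integral energies, so by (E3) we have $\D_i\simeq\Rep\Gamma_i$ for a finite group $\Gamma_i$.

Let $T^{(i)}$ be the largest $B^{(i)}$-submodule of $V^{(i)}$ that belongs to $\D_i$. Since $\D_i$ is closed under tensor products and duals, $T^{(i)}$ is a subalgebra on which $b$ is nondegenerate. Hence $T^{(i)}=\Fun(\Gamma_i/H_i)$ for some subgroup $H_i$. Moreover $W\subset\bigotimes_iT^{(i)}$. With $\Pi=\prod_i\Gamma_i$, we obtain
\begin{equation}\label{coset}
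W=\Fun(\Pi/\Gamma)\qquad\text{for a subgroup }\ \prod_iH_i\subset\Gamma\subset\Pi .
\end{equation}
The equality $W\cap V^{(i)}=B^{(i)}$ says that $\Gamma$ projects onto $\Gamma_i$. It follows that $\Gamma\cap\Gamma_i$ is normal in $\Pi$, and so acts trivially on $\Fun(\Pi/\Gamma)$. But every irreducible representation of $\Gamma_i$ occurs in $W$. Hence $\Gamma\cap\Gamma_i$ is trivial, and so is $H_i$.

Thus $T^{(i)}=\Fun(\Gamma_i)$. Right translations identify $\Gamma_i$ with the group of all automorphisms of $T^{(i)}$ fixing $B^{(i)}$, and $W=(\bigotimes_iT^{(i)})^\Gamma$. By Th.~\ref{main}, $T^{(i)}$ has the stated form, and both $T^{(i)}$ and $B^{(i)}$ are unitary. For $g\in\Gamma_i$, the adjoint $g^\dagger=\Theta g^{-1}\Theta$ therefore lies in $\Gamma_i$. Then $g^\dagger g$ is positive and of finite order, so $g$ is unitary.

\emph{Step 2.} In general let $\fz$ be the center of $\fk$. It lies in the ideals of level one, and $P=Q^\vee\cap\fz$ is a lattice of full rank in $\fz_\R$. For $\gamma\in P$ define $U_\gamma$ factor by factor as in Lemma \ref{currents}. The $\fz$-weights of $V$ lie in the dual lattice $P^*$, which contains $P$ with finite index. The $\fz$-weights of $W$ form a subgroup $\Lambda\subset P^*$, because products of nonzero submodules are nonzero and $b$ is nondegenerate on $W$. Let
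\[
P_W=\{\gamma\in P: U_\gamma\cdot W=W\}\subset P\cap\Lambda .
\]
We claim that $P_W$ has finite index in $P\cap\Lambda$.

Multiplication by $U_{-\gamma}$ takes $W$-submodules of $U_\gamma\cdot W$ to ideals of $W$. So $U_\gamma\cdot W$ is an irreducible $W$-module. The sum of these modules over $\gamma\in P/P_W$ is direct. Otherwise, after multiplying by some $U_{-\gamma}$, we would find $W$ inside the sum of the $U_\delta\cdot W$ with $\delta\notin P_W$. Since $V_0=\C\Om$, one of the latter would contain $\Om$ and so equal $W$, which is a contradiction. Now for $\gamma\in P\cap\Lambda$ the module $U_\gamma\cdot W$ contains nonzero vectors of $\fz$-weight zero. The $\fz$-weight zero part of $V$ is a $U$-module of finite length. The claim follows.

Consequently $P_W$ has finite index $N$ in $P\cap\mathbb Q\Lambda$, and $NP\cap\Lambda\subset P_W$. Put
\[
R=\sum_{\gamma\in NP}U_\gamma,\qquad \widetilde W=R\cdot W .
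\]
Then $R$ is the tensor product over $i$ of $V([\fk_i,\fk_i])$ and the lattice VOA of $NP\cap\g_i$. The $\fz$-weights of $U_\gamma\cdot W$ lie in $\gamma+\Lambda$. Hence $W$ is the part of the algebra $\widetilde W$ with $\fz$-weights in $\Lambda$. A nonzero ideal of $\widetilde W$ meets $W$ after multiplication by a suitable $U_{-\gamma}$, so $\widetilde W$ is simple. By Step 1, $\widetilde W=(\bigotimes_iT^{(i)})^{\Gamma'}$ with $\Gamma'$ finite.

Let $A$ be the annihilator of $\Lambda$ in the torus $\fz_\R/P$. It acts through the operators $e^{2\pi iz_0}$, which are products of elements of the groups $\Aut(T^{(i)}/U^{(i)})$. It commutes with $\Gamma'$, since $\Gamma'$ fixes $\fz$. As $W=\widetilde W^A$, we can take $\Gamma=\Gamma'A$.
\end{proof}

\section{Verifying Conjecture \ref{wall} for conformal inclusions}

In this section $\fk$ and $\g$ are both semisimple, as in \cite{X}. By Lemma \ref{basic}(1), every $*$-stable subalgebra between them is semisimple too. By Th.~\ref{semisimple} all intermediate algebras are unitary, so they are closed under intersections and joins. We call $W\ne U$ \emph{minimal} if no intermediate algebra lies strictly between $U$ and $W$, and we define \emph{maximal} dually.

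\begin{lemma}\label{levelone}
Let $\fl'$ be a proper conformal subalgebra of $\g'$, and suppose that $\fl'$ is simple of level one. Then $V(\g')$ is a simple current extension of $V(\fl')$ of order $2$ or $3$.
\end{lemma}
\begin{proof}
The complement of $\fl'$ in $\g'$ is a sum of lowest energy spaces of level one $\hat\fl'$-modules with lowest energy $1$. The nonzero lowest energies at level one are
\begin{gather*}
A_{r}:\ \tfrac{j(r+1-j)}{2(r+1)},\qquad C_r:\ \tfrac{j(2r+2-j)}{4(r+2)}\qquad(1\le j\le r),\\
B_r:\ \tfrac12,\ \tfrac{2r+1}{16},\qquad D_r:\ \tfrac12,\ \tfrac r8,\qquad
E_6:\ \tfrac23,\qquad E_7:\ \tfrac34,\qquad F_4:\ \tfrac35,\qquad G_2:\ \tfrac25 .
\end{gather*}
The value $1$ occurs only for $A_7$ ($j=4$), $A_8$ ($j=3,6$), $C_4$ ($j=4$) and the half spin modules of $D_8$. These are simple currents of order $2,3,2,2$ respectively. They occur at most once in $V(\g')$, and together with $V(\fl')$ they generate it. The two half spin modules of $D_8$ cannot both occur, since their fusion product has lowest energy $\frac12$.
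\end{proof}

\begin{lemma}\label{affine}
Let $W$ be minimal with $W_1\neq\fk$. Then there is a decomposition $\fk=\fk'\oplus\fk''$ into ideals such that $W=V(\fl')\otimes V(\fk'')$ with $\fl'$ simple, and the following hold.

(1) If $\la\ne0$ and $L(\la)$ occurs in $W$, then $\fk'$ is the sum of the simple ideals of $\fk$ on which $\la$ is nonzero.

(2) Let $\g'$ be the centralizer of $\fk''$ in $\g$. Then $V(\g')$ equals $V(\fl')$, or is a simple current extension of it of order $2$ or $3$.
\end{lemma}
\begin{proof}
Choose a simple ideal $\fl'$ of $W_1$ not contained in $\fk$. By Lemma \ref{basic}(3) applied to $\fk\subset W_1$, we have $\fk=\fk'\oplus\fk''$, where $\fk'=\fk\cap\fl'$ and $\fk''$ commutes with $\fl'$. Minimality gives $W=V(\fl'\oplus\fk'')$. As $\fk'$ is a proper conformal subalgebra of $\fl'$, the level of $\fl'$ is one.

Ad (1): Clearly $\la$ vanishes on $\fk''$. Let $\mathfrak a$ be a simple ideal of $\fk'$. The irreducible submodules of $W$ whose highest weight vanishes on $\mathfrak a$ span an intermediate algebra. If this were $W$, then $\mathfrak a$ would be an ideal of $\fl'$, which is impossible. So it is $U$.

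Ad (2): The subalgebras $\fl'\oplus\fk''\subset\g'\oplus\fk''$ both contain $\fk$, so they have the same Sugawara vector. Hence $\fl'$ is conformal in $\g'$, and Lemma \ref{levelone} applies.
\end{proof}

\begin{lemma}\label{hascurrent}
An intermediate algebra $W\ne U$ with $W_1=\fk$ contains a simple current of $U$ other than $U$ itself.
\end{lemma}
\begin{proof}
We use the notation of Step 1 in the proof of Th.~\ref{semisimple}. If some $B^{(i)}\neq U^{(i)}$, we are done by Th.~\ref{main}. So assume that $B^{(i)}=U^{(i)}$ for all $i$. Then $\Rep\Pi\subset\Rep U$, and in \eqref{coset} $\Gamma$ is a proper subgroup of $\Pi$ which projects onto every factor.

We first show that no $\Gamma_i$ has a nonabelian simple quotient $S$. Otherwise $\Fun(S)\subset T^{(i)}$ is an intermediate algebra for $\fk_i\subset\g_i$. Let $H$ be a maximal subgroup of $S$. Then $\Fun(S/H)$ is minimal. It contains no nontrivial simple current, as $S$ has no nontrivial one dimensional representation. By Th.~\ref{main} its weight one space is larger than $\fk_i$, so Lemma \ref{affine} applies to it, within $V^{(i)}$. The algebras given by the conjugates of $H$ are isomorphic $U^{(i)}$-modules, so they all have the same $\fk'$. They generate $\Fun(S)$, since the conjugates of $H$ intersect trivially. Hence $\Fun(S)\subset V(\g'\oplus\fk'')$. Taking categorical dimensions and using Lemma \ref{affine}(2), we get $|S|\le3|S|/|H|$. So every proper subgroup of $S$ has order at most $3$. Applied to the Sylow subgroups this gives $|S|\le6$, a contradiction.

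Now choose a minimal set $I$ of indices such that $\Gamma$ does not project onto $\prod_{j\in I}\Gamma_j$, and pick $i\in I$. By Goursat's lemma there are a nontrivial group $F$ and surjections
\[
\phi:\Gamma_i\to F,\qquad \psi:\prod_{j\in I\setminus\{i\}}\Gamma_j\to F
\]
which agree on $\Gamma$. A simple quotient of $F$ is cyclic by the previous paragraph, so $F$ has a nontrivial character $\chi$. Then $(\chi\circ\phi)(\chi\circ\psi)^{-1}$ is a nontrivial character of $\Pi$ which is trivial on $\Gamma$. It is a simple current contained in $W$.
\end{proof}

For an intermediate algebra $W$, let $e_W\in\E$ be the orthogonal projection onto $W$.

\begin{theorem}\label{wallthm}
Let $\fk\subset\g$ be any conformal inclusion of semisimple Lie algebras.

(1) The projections $e_W-e_U$, where $W$ runs over the minimal intermediate algebras, are linearly independent.

(2) There are at most $\dim\E-1$ minimal and at most $\dim\E-1$ maximal intermediate algebras. Hence Conjecture \ref{wall} holds for the subnet $\A\subset\B$ associated with $\fk\subset\g$.
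\end{theorem}
\begin{proof}
Ad (1): The projection $e_W-e_U$ is supported in those blocks $\End(M_\la)$ for which $\la\ne0$ and $L(\la)$ occurs in $W$.

Suppose that a minimal $W$ contains a nontrivial simple current. Then $W$ is generated by it over $U$, and so is a sum of simple currents. Each of these occurs once in $V$, and distinct minimal algebras intersect in $U$. So $W$ shares no block with any other minimal algebra.

By Lemma \ref{hascurrent}, all remaining minimal algebras are as in Lemma \ref{affine}. By part (1) of that lemma, two of them with different $\fk'$ share no block. It therefore suffices to consider distinct minimal algebras
\[
W^j=V(\fl'_j)\otimes V(\fk''),\qquad 1\le j\le n,\quad n\ge2,
\]
with the same $\fk'$. None of the $\fl'_j$ equals $\g'$, for otherwise $W^j$ would contain the others. By Lemma \ref{affine}(2), $V(\fl'_j)$ is the fixed point algebra of a unitary automorphism $\sigma_j$ of $V(\g')$ of order $p_j\in\{2,3\}$. The cyclic groups $\langle\sigma_j\rangle$ are distinct, so they meet pairwise trivially.

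Let $\Delta$ be the group generated by the $\sigma_j$. It is finite, because it lies in the centralizer of $\fk'$ in $\Aut(\g')$, an algebraic group with zero Lie algebra by Lemma \ref{basic}(1). Its fixed point algebra is $\bigcap_jV(\fl'_j)=V(\fk')$. Every irreducible representation of $\Delta$ occurs in the simple VOA $V(\g')$ by \cite{DLM}, so the group algebra of $\Delta$ acts faithfully.

Suppose that $\sum_jc_j(e_{W^j}-e_U)=0$, and put $c=\sum_jc_j$. Restricting to $V(\g')$ gives the relation
\[
\sum_j\frac{c_j}{p_j}\sum_{g\in\langle\sigma_j\rangle}g=\frac c{|\Delta|}\sum_{g\in\Delta}g
\]
in the group algebra. The coefficient of $\sigma_j$ gives $c_j/p_j=c/|\Delta|$. The coefficient of the identity then gives $nc=c$. Hence $c=0$, and all $c_j$ vanish.

Ad (2): The projections in (1) lie in the hyperplane of $\E$ which kills $\Om$. This proves the bound for minimal algebras.

For maximal algebras we use the categorical form of Prop.~1.1 of \cite{Bi}. By (E1), $V$ is a commutative and cocommutative separable Frobenius algebra in $\Rep U$, with product $\mu$ and coproduct $\delta$. Write $\boxtimes$ for the tensor product of $\Rep U$. The Fourier transform
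\[
f\longmapsto(\mu\boxtimes1)(1\boxtimes f\boxtimes1)(1\boxtimes\delta)
\]
is a linear bijection from $\E$ onto the endomorphisms of the $V$-$V$-bimodule $V\boxtimes V$. It turns the convolution $\mu(f\boxtimes g)\delta$, which is commutative, into composition. So $V\boxtimes V$ is a direct sum of $\dim\E$ pairwise inequivalent simple bimodules, one of which is $V$.

For an intermediate algebra $W$, let $\Sigma(W)$ be the set of summands that survive in the quotient $V\boxtimes_WV$. A summand $X$ lies in $\Sigma(W)$ exactly when the left and right actions of $W$ agree on the generator $U\to V\boxtimes V\to X$. The largest subobject of $V$ on which the two actions agree is a subalgebra. Therefore
\[
\Sigma(W\vee W')=\Sigma(W)\cap\Sigma(W').
\]
Since $\dim(V\boxtimes_WV)=(\dim V)^2/\dim W$, we have $\Sigma(W)=\{V\}$ if and only if $W=V$. Two distinct maximal algebras generate $V$. So the sets $\Sigma(W)\setminus\{V\}$, for $W$ maximal, are nonempty and pairwise disjoint. There are thus at most $\dim\E-1$ of them. The statement about nets follows from \S\ref{nets}.
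\end{proof}

\begin{remark}
Both bounds are attained. For $D_{4,1}\,D_{4,1}\subset E_8$ the algebra $V$ is a simple current extension of $U$ by $\Z_2\times\Z_2$. Here $\dim\E=4$, and there are three minimal and three maximal intermediate subnets.
\end{remark}

\end{document}
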